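\documentclass[doublecol]{epl2}

\usepackage{amsmath}

\newcommand{\prt}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\epsilon}
\newcommand{\omu}{\overline{\mu}}
\newcommand{\twb}{t_{\rm\scriptscriptstyle WB}}

\title{Dispersionless evolution of nonlinear pulses with two-sided
  error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Dispersionless pulses with error bounds}
\institute{}

\abstract{We study one-dimensional inviscid pulses in a medium with
  arbitrary nonlinearity. The flow is determined by a Riemann function
  which in general has no known closed form. Under explicit conditions
  which allow large amplitudes, we prove that this function lies
  between two Legendre functions. The two bounds coincide for every
  polytropic gas. For any other medium we obtain a closed expression
  whose error is of tenth order in the amplitude of the pulse, against
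  second order for the approximation in current use. It gives the flow
  with the same accuracy, uniformly in time, and the wave breaking
  time with a relative error of twelfth order.}

\begin{document}

\maketitle

\section{Introduction}

As long as dispersion and viscosity play no role, one-dimensional
waves in gases, shallow water, Bose-Einstein condensates and
defocusing optical media all obey the Euler system
\begin{equation}\label{euler}
  \rho_t+(\rho u)_x=0,\qquad u_t+uu_x+\frac{c^2}{\rho}\rho_x=0.
\end{equation}
The medium enters only through the relation $c(\rho)$ between the
speed of sound and the density. Riemann's method reduces the initial
value problem
\begin{equation}\label{data}
  \rho(x,0)=\overline{\rho}(x),\qquad u(x,0)=\overline{u}(x)
\end{equation}
to quadratures, provided an auxiliary ``Riemann function'' is known
\cite{CF48,Lud52}. For a polytropic gas, $c=\rho^{(\gamma-1)/2}$, it
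is a Legendre function of degree
\begin{equation}\label{beta}
  \beta=\frac{3-\gamma}{2(\gamma-1)}.
\end{equation}
Closed forms exist in some other special cases
\cite{Coh47,Dag70,Woo76}. For a general medium one has series whose
terms require repeated integrations (see, e.g., Ref.~\cite{Ber61}).

Isoard, Kamchatnov and Pavloff \cite{IKP20}, extending their treatment
of the Kerr nonlinearity \cite{IKP19}, proposed an elementary
approximation of the Riemann function for arbitrary $c(\rho)$. It was
later applied to saturable media \cite{Iva20}. It is exact for
$\gamma=5/3$, but in general its error is of second order in the
amplitude $\eps$ of the pulse, and no bound on this error was given.
Ref.~\cite{IKP20} also contains an estimate of the wave breaking time
whose relative error is, as we shall see, generally of order $\eps$.
This is also the relative width of the rigorous bounds which Hoefer
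\cite{Hoe14} deduced from the work of Lax \cite{Lax64}.

Our purpose is to obtain an explicit solution which is far more
accurate and whose error is under control. We first recall Riemann's
method in a form suited to arbitrary data (\ref{data}). We then
enclose the Riemann function between two functions of the polytropic
type, and deduce an approximation with error $O(\eps^{10})$. The
bounds are evaluated for the media studied in
Refs.~\cite{IKP20,Iva20}. Finally, we determine the breaking time with
a relative error $O(\eps^{12})$.

\section{Characteristic coordinates and Riemann method}

The Riemann invariants
\begin{equation}\label{inv}
  r_\pm=\tfrac12(u\pm r),\qquad r=\int\frac{c(\rho)}{\rho}\upd\rho,
\end{equation}
are constant along the characteristics $\upd x/\upd t=v_\pm=u\pm c$.
From now on $\rho$, $c$ and
\begin{equation}\label{lamu}
  \la=\sqrt{\rho c},\qquad \mu=\sqrt{\rho/c},\qquad q=\la''/\la
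\end{equation}
are regarded as functions of $r$, and a prime denotes the derivative
of a function with respect to its argument. Since $\rho'=\mu^2$,
\begin{equation}\label{qc}
\begin{split}
  &2\la'=\mu\,(1+c'),\\
  &q=\mu\left(\frac1\mu\right)''=\frac{2cc''+1-c'^{\,2}}{4c^2}.
\end{split}
\end{equation}
We describe the initial state by $f(x)=r_+(x,0)$ and $g(x)=-r_-(x,0)$,
which are assumed smooth with bounded derivatives. We also assume that
all the sums $f(a)+g(b)$ lie in a compact interval on which $\rho$ and
$c$ are smooth and positive. For a fluid initially at rest, $f=g$ and
these sums just span the initial range of $r$.

Let $a\le b$ be the initial positions of the $+$ and $-$
characteristics which meet at $(x,t)$. At this point
\begin{equation}\label{fields}
  r=f(a)+g(b),\qquad u=f(a)-g(b).
\end{equation}
The use of $a$ and $b$ as coordinates is classical \cite{CF48}. It
carries out Ludford's unfolding of the hodograph plane \cite{Lud52}
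for any number of extrema, and it also covers simple waves. The
unknown functions $x(a,b)$ and $t(a,b)$ satisfy
\begin{equation}\label{char}
  x_b=v_+t_b,\qquad x_a=v_-t_a.
\end{equation}
Eliminating $x$ and using (\ref{qc}) we get
\begin{equation}\label{teq}
  \la\,t_{ab}+\la'\left[f'(a)\,t_b+g'(b)\,t_a\right]=0,
\end{equation}
so that $T=\la t$ obeys $T_{ab}=f'(a)g'(b)\,q\,T$. On the line $a=b$
one has $t=0$ and $x=a$. Hence $T=0$ and $T_b=-T_a=\omu/2$ there,
where $\omu(x)$ is the initial distribution of $\mu$.

The Riemann function $F(r_0;h,k)$ is defined by
\begin{equation}\label{Fdef}
  F_{hk}=q(r_0+h+k)\,F,\qquad F=1\;\;\mbox{if}\;\;hk=0.
\end{equation}
As one checks by differentiation, the solution is
\begin{equation}\label{Tsol}
  T(a,b)=\frac12\int_a^b\omu(y)\,F(r_0;h,k)\upd y,
\end{equation}
with $r_0=f(y)+g(y)$, $h=f(a)-f(y)$ and $k=g(b)-g(y)$. Integrating the
first of Eqs.~(\ref{char}) by parts gives
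\begin{equation}\label{xsol}
  x=a+v_+t+\int_a^b(1-c')\,g'(y)\,t(a,y)\upd y,
\end{equation}
where $c'$ is taken at $r=f(a)+g(y)$. These formulae involve no
derivative of $F$, so bounds on $F$ pass directly to $t$ and $x$.

Ref.~\cite{IKP20} works with a potential $W$ instead of $t$. Up to an
explicit prefactor, its Riemann function is the solution $F^W$ of
(\ref{Fdef}) with $q$ replaced by $\mu''/\mu$. The approximation of
Refs.~\cite{IKP20,Iva20} is $F^W\simeq1$, and the first neglected term
is $hk\,\mu''/\mu$.

We shall need a few elementary properties of $F$. Fix $r_0$, $h$ and
$k$, with $hk\ne0$. On the unit square, the function
$\phi(\xi,\eta)=F(r_0;h\xi,k\eta)$ satisfies
\begin{equation}\label{phi}
  \phi_{\xi\eta}=w\,\phi,\qquad w=hk\,q(r_0+h\xi+k\eta).
\end{equation}
The argument of $q$ covers an interval $I$ of length $\ell=|h|+|k|$
centred at $r_c=r_0+(h+k)/2$. Let $s(\xi,\eta)$ be the integral of $w$
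over $[0,\xi]\times[0,\eta]$, and let $S=s(1,1)$. If $Q''=q$, then
\begin{equation}\label{S}
\begin{split}
  S=\;&Q(r_0+h+k)-Q(r_0+h)\\
  &-Q(r_0+k)+Q(r_0).
\end{split}
\end{equation}
Iteration of (\ref{phi}) yields the Picard series
\begin{equation}\label{picard}
  F=1+\sum_{n\ge1}\int\prod_{j=1}^n
  w(\xi_j,\eta_j)\upd\xi_j\upd\eta_j,
\end{equation}
where $\xi_1<\dots<\xi_n$ and $\eta_1<\dots<\eta_n$. It shows that
$|F|\le\exp\iint|w|$. If $w<0$ and $S\ge-1$, the series alternates and
its terms decrease in modulus. For $w$ of constant sign and $S\ge-1$
we therefore have
\begin{equation}\label{crude}
  0\le 1+S\le F\le{\rm e}^{|S|}.
\end{equation}

\section{Bounds on the Riemann function}

We compare $\phi$ with a function of $s$ alone. For real $K$ let
\begin{equation}\label{psi}
  \psi_K(s)=\int_0^s{\rm e}^{-K\sigma/2}\upd\sigma,
\end{equation}
and let $\Phi_K$ be the solution of
\begin{equation}\label{ode}
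  \psi_K\Phi_K''+\Phi_K'=\Phi_K,\qquad\Phi_K(0)=1,
\end{equation}
which is regular at $s=0$. It is analytic for all real $K$ and $s$. In
the variable $2{\rm e}^{Ks/2}-1$, Eq.~(\ref{ode}) is Legendre's
equation, so that
\begin{equation}\label{legendre}
  \Phi_K(s)=P_\nu\!\left(2{\rm e}^{Ks/2}-1\right),\quad
  \nu(\nu+1)=\frac2K,
\end{equation}
where $\nu$ may be complex. For $K=0$ one gets the Bessel function
$\Phi_0(s)=I_0(2\sqrt{s})=\sum_n s^n/n!^2$. The power series solution
of (\ref{ode}) gives
\begin{equation}\label{series}
  \Phi_K(s)=\Phi_0(s)+\frac{Ks^3}{72}\left(1+\frac s4\right)+O(s^5).
\end{equation}

Let us show that $\Phi_K$ is convex for $s\ge-1$. By (\ref{ode}), the
derivative of ${\rm e}^s\psi_{-K}(\Phi_K-\Phi_K')$ equals
${\rm e}^s\psi_{-K}\Phi_K$. Hence
\begin{equation}\label{second}
  \Phi_K''(s)=\frac{\int_0^s{\rm e}^{\sigma-s}\,\psi_{-K}(\sigma)\,
  \Phi_K(\sigma)\upd\sigma}{\psi_K(s)\,\psi_{-K}(s)}.
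\end{equation}
The denominator is $[(4/K)\sinh(Ks/4)]^2\ge s^2$. Thus $\Phi_K''(s)>0$
as long as $\Phi_K$ is positive between $0$ and $s$. On that range
convexity gives $\Phi_K\ge1+s$, so $\Phi_K$ cannot reach zero for
$s>-1$. Moreover $\Phi_K-\Phi_K'=\psi_K\Phi_K''$ has the sign of $s$,
which implies $\Phi_K\le{\rm e}^s$. Inserting this in (\ref{second})
we find
\begin{equation}\label{convex}
  0<\Phi_K''(s)\le\tfrac12\,{\rm e}^{|s|+|Ks|/2}
  \quad\mbox{for}\quad s\ge-1.
\end{equation}

The difference $E=\phi-\Phi_K(s)$ vanishes for $\xi\eta=0$. Since
$s_{\xi\eta}=w$, Eqs.~(\ref{phi}) and (\ref{ode}) give
$E_{\xi\eta}-wE=\Phi_K''(s)[w\psi_K(s)-s_\xi s_\eta]$. Solving by
iteration, we obtain the exact identity
\begin{equation}\label{duhamel}
\begin{split}
  &F-\Phi_K(S)\\
  &\quad=\int_0^1\!\!\int_0^1\widehat F\,\Phi_K''(s)
  \left[w\,\psi_K(s)-s_\xi s_\eta\right]\upd\xi\upd\eta,
\end{split}
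\end{equation}
where $\widehat F$ is the series (\ref{picard}) written for the
rectangle $[\xi,1]\times[\eta,1]$.

The decisive step is to find the sign of the square bracket. Suppose
that $q$ does not vanish on $I$, and define
\begin{equation}\label{kappa}
  \ka(r)=\frac{(\ln|q|)''}{q}.
\end{equation}
Then $(\ln|w|)_{\xi\eta}=\ka w$. We denote by $\ka_-$ and $\ka_+$ the
minimum and the maximum of $\ka$ on $I$. The quantity
$D=s_\eta w_\eta/w-s_{\eta\eta}$ vanishes at $\xi=0$ and satisfies
\begin{equation}\label{D}
  D_\xi=\ka\,w\,s_\eta=\tfrac12\,\ka\,(s_\eta^2)_\xi.
\end{equation}
Because $ws_\eta>0$, it follows that $D=\tfrac12\tilde\ka s_\eta^2$,
where $\tilde\ka(\xi,\eta)$ is an average of $\ka$ with a positive
weight. In particular $\ka_-\le\tilde\ka\le\ka_+$. Now let
$Y=s_\xi s_\eta/w$. This function vanishes at $\eta=0$, and
\begin{equation}\label{Yeq}
  Y_\eta=s_\eta-\frac{s_\xi D}{w}
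  =s_\eta\left(1-\tfrac12\tilde\ka\,Y\right).
\end{equation}
At fixed $\xi>0$ we may use $s$ as the variable in place of $\eta$,
and the solution of (\ref{Yeq}) is
\begin{equation}\label{Y}
  Y=\int_0^s\exp\left(-\frac12\int_\sigma^s\tilde\ka\,
  \upd\sigma_1\right)\upd\sigma.
\end{equation}
Replacing $\tilde\ka$ by $K$ turns this expression into $\psi_K(s)$.
For either sign of $s$ it decreases when $\tilde\ka$ increases, so
\begin{equation}\label{Ybounds}
  \psi_{\ka_+}(s)\le Y\le\psi_{\ka_-}(s).
\end{equation}

The bracket in (\ref{duhamel}) is $w(\psi_K-Y)$. By (\ref{Ybounds}) it
has the sign of $S$ for $K=\ka_-$, and the opposite sign for
$K=\ka_+$. If $S\ge-1$, the other two factors are non-negative by
(\ref{crude}) and (\ref{convex}). We have thus proved that,
{\it whenever $q\ne0$ on $I$,}
\begin{equation}\label{main}
\begin{split}
  &\Phi_{\ka_-}(S)\le F\le\Phi_{\ka_+}(S)
  \quad\mbox{if}\quad S\ge0,\\
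  &\Phi_{\ka_+}(S)\le F\le\Phi_{\ka_-}(S)
  \quad\mbox{if}\quad-1\le S\le0.
\end{split}
\end{equation}
These inequalities are our central result. By continuity, they mean
that $F=\Phi_{\ka(r_*)}(S)$ for some point $r_*$ of $I$. Since
$\omu>0$, inserting them in (\ref{Tsol}) gives an upper and a lower
bound on $t(a,b)$, each a single quadrature.

The same identities bound the error made with any chosen $K$. Let
$\Delta$ be the maximum of $|\ka-K|$ on $I$, and let
$\theta=\tfrac12|S|\max(|K|,|\ka_-|,|\ka_+|)$. Eq.~(\ref{Y}) gives
\begin{equation*}
  |\psi_K-Y|\le\tfrac14\Delta\,s^2{\rm e}^{\theta},
  \qquad |Y|\ge|s|\,{\rm e}^{-\theta}.
\end{equation*}
The second inequality shows that
\begin{equation*}
  (|s|^3)_{\xi\eta}=|w|\left(3s^2+6|sY|\right)
  \ge9\,{\rm e}^{-\theta}|w|\,s^2,
\end{equation*}
whence $\iint|w|s^2\le{\rm e}^\theta|S|^3/9$. Using (\ref{crude}) and
(\ref{convex}) in (\ref{duhamel}) we arrive, for $S\ge-1$, at
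\begin{equation}\label{error}
  |F-\Phi_K(S)|\le\frac{\Delta\,|S|^3}{72}\,{\rm e}^{2|S|+3\theta}.
\end{equation}
The case of constant $\ka\neq K$ shows, by (\ref{series}), that the
factor $1/72$ cannot be lowered.

If $q$ has a zero on $I$, or if $S<-1$, we take $K=0$. The bracket in
(\ref{duhamel}) is then the integral of
\begin{equation*}
  w(\xi,\eta)\,w(\xi_1,\eta_1)-w(\xi,\eta_1)\,w(\xi_1,\eta)
\end{equation*}
over $0<\xi_1<\xi$, $0<\eta_1<\eta$. This integrand vanishes for
$\xi_1=\xi$ and for $\eta_1=\eta$. Its mixed derivative in
$(\xi_1,\eta_1)$ is bounded by $M|hk|^3$, where
$M=\|q\|\,\|q''\|+\|q'\|^2$ and the norms are maxima of the modulus on
$I$. The bracket is therefore bounded by $M|hk|^3\xi^2\eta^2/4$. With
$A=|hk|\,\|q\|$ we also have $|\widehat F|\le{\rm e}^A$ and
$|\Phi_0''|\le{\rm e}^A/2$. For every medium and every amplitude, then,
\begin{equation}\label{error0}
  |F-\Phi_0(S)|\le\frac{M\,|hk|^3}{72}\,{\rm e}^{2A}.
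\end{equation}

Some ingredients of this argument are known. The function $\ka$ is one
of Ovsiannikov's invariants of Eq.~(\ref{phi}) \cite{Ovs82}. When it
is constant, $Y=\psi_\ka$ and (\ref{duhamel}) gives $F=\Phi_\ka(S)$
for all $S$. These are solvable cases found in
Refs.~\cite{Coh47,Dag70,Woo76}. Up to numerical factors, $\ka$ and $S$
are the curvature and the area in the Lorentzian metric
$w\upd\xi\upd\eta$. In that language the correction to $F$ of first
order in the curvature appears in Ref.~\cite{NDS17}, and comparison
theorems for the geometry of the causal diamond itself in
Ref.~\cite{BGS15}. The idea of using a kernel of constant curvature as
a sub- or supersolution comes from the theory of the heat equation
\cite{CY81}. To our knowledge, the inequalities (\ref{Ybounds}),
(\ref{main}) and (\ref{error}) for variable $\ka$ are new.

\section{Approximate solution}

With $K=\ka(r_c)$, the bound (\ref{error}) is already of seventh order
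in $\ell$. We now find a better value of $K$. Let $\ell\to0$ at fixed
$r_c$, with $q(r_c)\ne0$ and $K=\ka(r_c)+O(\ell)$.

Eqs.~(\ref{duhamel}), (\ref{D}) and (\ref{Y}) keep their form under
increasing changes of variables $\xi\to U$ and $\eta\to V$ of $[0,1]$,
if $w$ is transformed as a density. We choose
$\upd U/\upd\xi\propto w(\xi,\frac12)$ and
$\upd V/\upd\eta\propto w(\frac12,\eta)$, so that
\begin{equation}\label{U}
  \xi=U+\frac{h\,q'}{2q}\,U(1-U)+O(\ell^2),
\end{equation}
and similarly for $\eta$, with $q'/q$ taken at $r_c$. Since
$(\ln|w|)_{\xi\eta}=O(\ell^2)$, the new density is $S[1+O(\ell^2)]$.
To the same relative accuracy $s=SUV$, $s_V=SU$, $\widehat F=1$ and
$\Phi_K''=\frac12$. Eqs.~(\ref{D}) and (\ref{Y}) then give
\begin{equation*}
\begin{split}
  \tilde\ka-K&=\frac{2}{U^2}\int_0^U(\ka-K)\,U_1\upd U_1+O(\ell^3),\\
  \psi_K-Y&=\frac{S^2U^2}{2}\int_0^V(\tilde\ka-K)\,V_1\upd V_1
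  +O(S^2\ell^3),
\end{split}
\end{equation*}
and (\ref{duhamel}) becomes
\begin{equation}\label{average}
  F-\Phi_K(S)=\frac{S^3}{72}
  \left[\langle\ka\rangle-K+O(\ell^3)\right].
\end{equation}
The average is taken with the weight $36\,U(1-U)V(1-V)$, for which
$\langle U(1-U)\rangle=1/5$ and $\langle(U-\frac12)^2\rangle=1/20$.
Expanding $\ka$ about $r_c$ and using (\ref{U}), we find
$\langle\ka\rangle=K_*+O(\ell^3)$, where
\begin{equation}\label{Kstar}
  K_*=\left[\ka+\frac{h^2+k^2}{40}
  \left(\ka''+4\,\frac{q'}{q}\,\ka'\right)\right]_{r=r_c}.
\end{equation}

Symmetry gives one more order. At fixed $r_c$, the change
$(h,k)\to(-h,-k)$ reflects $w$ through the centre of the square and
leaves every term of (\ref{picard}) unchanged. So $F-\Phi_{K_*}(S)$ is
a smooth even function of $(h,k)$. By (\ref{average}) its quotient by
$(hk)^3$ is smooth and $O(\ell^3)$. Being even, this quotient is in
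fact $O(\ell^4)$. Therefore
\begin{equation}\label{final}
  F=\Phi_{K_*}(S)+O\!\left(|hk|^3\ell^4\right).
\end{equation}
This expression, with $S$, $\Phi_K$ and $K_*$ given by (\ref{S}),
(\ref{legendre}) and (\ref{Kstar}), is our approximation of the
Riemann function. To reach the same order with the series
(\ref{picard}) one would need the terms up to the eightfold integral.

Near a zero of $q$ we use an expanded form of (\ref{final}). From
(\ref{series}) and $S=hk[q+(h^2+k^2)q''/24+O(\ell^4)]$ we get
\begin{equation}\label{final0}
\begin{split}
  F&=\Phi_0(S)+\frac{(hk)^3N}{72}\left(1+\frac S4\right)
  +O\!\left(|hk|^3\ell^4\right),\\
  N&=qq''-q'^{\,2}
  +\frac{h^2+k^2}{40}\left(qq''''-2q'q'''+q''^{\,2}\right),
\end{split}
\end{equation}
with all derivatives at $r_c$. By (\ref{error0}), $[F-\Phi_0(S)]/(hk)^3$
is smooth for any $q$. By (\ref{picard}), its Taylor coefficients in
$(h,k)$ are polynomials in $q$ and its derivatives at $r_c$. Hence
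(\ref{final0}) remains true when $q(r_c)=0$, uniformly in $r_c$, and
tenth order is reached for every smooth nonlinearity.

The error does not accumulate in time. Consider a pulse
\begin{equation}\label{pulse}
  \overline\rho=\rho_\infty+\eps\,\rho_1(x),\qquad
  \overline u=\eps\,u_1(x),
\end{equation}
where $\rho_1$, $u_1$ and their first derivatives are
$O({\rm e}^{-|x|})$ in suitable units. We mark background values by
the subscript $\infty$, and $C$ denotes positive constants independent
of $\eps$, $a$ and $b$. In (\ref{Tsol}) the error on $F$ is at most
$C\eps^8|hk|$, and
\begin{equation*}
  |hk|\le C\eps^2\left({\rm e}^{-|a|}+{\rm e}^{-|y|}\right)
  \left({\rm e}^{-|b|}+{\rm e}^{-|y|}\right).
\end{equation*}
The integral of the right-hand side over $a<y<b$ is at most $C\eps^2$.
The error on $t(a,b)$ is thus $O(\eps^{10})$, uniformly in $a$ and
$b$. Since $g'$ is integrable, (\ref{xsol}) gives the same for
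$x(a,b)$. The values (\ref{fields}) of density and velocity attached
to these points are exact.

\section{Examples}

For a polytropic gas $\la\propto r^{\beta+1}$, so that
\begin{equation}\label{poly}
  q=\frac{\beta(\beta+1)}{r^2},\qquad\ka=\frac{2}{\beta(\beta+1)}.
\end{equation}
The bounds (\ref{main}) coincide, and (\ref{final}) is Riemann's exact
result, with $\nu=\beta$, for every $\gamma$ (if $q\equiv0$, simply
$F=1$). Our formula is also exact whenever that of Ref.~\cite{IKP20}
is. Indeed $F^W\equiv1$ requires $\mu''=0$, and then (\ref{qc}) gives
$q=2\mu'^{\,2}/\mu^2$, so that $\ka=1$ or $q\equiv0$.

In the next two examples the fluid is initially at rest. Then $|h|$
and $|k|$ are at most $d$, where $2d$ is the initial range of $r$, and
the values $h=k=-d$ are reached at the corner of the hodograph domain.
All the numbers below follow from the inequalities proved above, and
no simulation is involved.

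For a saturable optical medium $c=\sqrt\rho/(1+\rho)$ \cite{Iva20}.
Here $\rho=\tan^2(r/2)$ and $c=\frac12\sin r$. With $z=\sin^2r$ we
find
\begin{equation}\label{sat}
  q=\frac{3-z}{4z},\qquad\ka=\frac{24\,(3-3z+2z^2)}{(3-z)^3},
\end{equation}
and
\begin{equation}\label{Ssat}
  S=\frac34\ln\frac{\sin(r_0+h)\sin(r_0+k)}{\sin r_0\,\sin(r_0+h+k)}
  -\frac{hk}{4}.
\end{equation}
As $q>0$, $S$ is negative only if $hk<0$. Writing $p_x=\tan f(x)>0$,
the argument of the logarithm is
\begin{equation}\label{ratio}
  \frac{(p_a+p_y)(p_b+p_y)}{2p_y(p_a+p_b)}
  \ge\frac12+\frac{\sqrt{p_ap_b}}{p_a+p_b}>\frac12,
\end{equation}
so that $S>-\frac34\ln2>-1$. The bounds (\ref{main}) therefore hold
for {\it every} initial intensity profile, however large. Since
$\upd\ka/\upd z=48z(3+z)/(3-z)^4\ge0$, one always has $8/3\le\ka\le6$.

The pulse of Fig.~1 of Ref.~\cite{Iva20} has $\frac12\le\rho\le2$.
Then $z\ge8/9$, $4.88<\ka\le6$, $q\le19/32$ and $d=\arcsin\frac13$,
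which gives $|S|<0.069$. With the single value $K=5.44$ used in the
whole hodograph domain, (\ref{error}) yields
\begin{equation}\label{numsat}
  |F-\Phi_K(S)|<6\times10^{-6}.
\end{equation}
On the same range $\mu''/\mu=(15\rho+10-1/\rho)/16>0.96$. By
(\ref{crude}), the error of the approximation $F^W\simeq1$ exceeds
$0.11$ at the corner of the domain.

The benchmark of Ref.~\cite{IKP20} is a guided Bose-Einstein
condensate with $c^2=\rho/\sqrt{1+\rho}$. We now put
$z=\rho/(1+\rho)$, so that $c'=(2-z)/4$ and
$c\,\upd/\upd r=z(1-z)\upd/\upd z$. With $G=12-4z+7z^2$,
Eqs.~(\ref{qc}) and (\ref{kappa}) give $q=G/(64c^2)>0$ and
\begin{equation}\label{bec}
\begin{split}
  \ka=\;&\frac{8(4-3z^2)}{G}-\frac{32z(1-z)(4-56z+77z^2)}{G^2}\\
  &-\frac{256z^2(1-z)^2(7z-2)^2}{G^3}.
\end{split}
\end{equation}
We measure $r$ from $\rho=0$. Since $G\le15$ and $c\ge r/4$, we have
$q\le15/(4r^2)$. For $hk<0$, $S$ is thus at least $15/4$ times the
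logarithm of the ratio (\ref{ratio}), now with $p_x=f(x)$. As
$r/\sqrt\rho$ is a decreasing function, a density contrast of at most
$100$ implies $1/10\le p_a/p_b\le10$, and hence $S>-0.9$. The bounds
(\ref{main}) apply to all such profiles.

The Gaussian pulse of Fig.~3 of Ref.~\cite{IKP20} has $1\le\rho\le2$,
that is $\frac12\le z\le\frac23$. The three terms of (\ref{bec}), with
their signs, then lie in $[1.714,2.213]$, $[-0.052,0.276]$ and
$[-0.071,0]$, so that $1.59<\ka<2.49$. Also $q<0.276$ and
$0.31<d<0.35$, which gives $|S|<0.034$. With $K=2.04$,
\begin{equation}\label{numbec}
  |F-\Phi_K(S)|<3\times10^{-7}.
\end{equation}
By (\ref{Tsol}) and (\ref{crude}), the relative error on $t(a,b)$ is
below $4\times10^{-7}$ throughout the flow. For comparison,
$\mu''/\mu=(12z-4-5z^2)/(64c^2)>0.01$ on this range, and the error of
$F^W\simeq1$ exceeds $9\times10^{-4}$ at the corner of the domain.

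\section{Wave breaking time}

We assume in this section that $\la'>0$, i.e., $1+c'>0$, as is the
case in all the above examples. Let $J_+=-2\la t_a$ and
$J_-=2\la t_b$. Inverting the map $(a,b)\mapsto(x,t)$ with the help of
(\ref{char}) gives
\begin{equation}\label{grad}
  \frac{\prt r_+}{\prt x}=\frac{\mu f'(a)}{J_+},\qquad
  \frac{\prt r_-}{\prt x}=-\frac{\mu\,g'(b)}{J_-}.
\end{equation}
Eq.~(\ref{teq}) can be written $(\la t_a)_b=-\la'f'(a)\,t_b$, so that
along a $+$ characteristic
\begin{equation}\label{lax}
  J_+=\omu(a)+2f'(a)\int_0^t\la'\upd t.
\end{equation}
A similar relation holds for $J_-$. The flow remains smooth until the
first time $\twb$ at which the infimum of $J_+$ or $J_-$ reaches zero.

Eq.~(\ref{lax}) is the integrated form of Lax's Riccati equation
\cite{Lax64}, and the bounds of Ref.~\cite{Hoe14} come from replacing
$\la'$ by its extreme values. We can evaluate the integral instead.
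Integration by parts gives
\begin{equation}\label{J}
\begin{split}
  J_+&=\omu(a)+2f'(a)\Big[\la't-\!\int_a^b\! q\,g'(y)\,T(a,y)\upd y\Big],\\
  J_-&=\omu(b)-2g'(b)\Big[\la't+\!\int_a^b\! q\,f'(y)\,T(y,b)\upd y\Big],
\end{split}
\end{equation}
where $q$ is taken at the same point as $T$. These expressions are
linear in $T$ and contain none of its derivatives. Our bounds on $F$
thus enclose $J_\pm$ at any amplitude.

For a localized pulse the condition $J_\pm=0$ can be solved
explicitly. For $f'(a)<0$ and $g'(b)>0$, respectively, define
\begin{equation}\label{tau}
\begin{split}
  \tau_+(a)&=\frac{\dfrac{\omu(a)}{2|f'(a)|}
  +\displaystyle\int_a^\infty q\,g'(y)\,T(a,y)\upd y}
  {\la'(f(a)+g_\infty)},\\
  \tau_-(b)&=\frac{\dfrac{\omu(b)}{2g'(b)}
  -\displaystyle\int_{-\infty}^b q\,f'(y)\,T(y,b)\upd y}
  {\la'(f_\infty+g(b))}.
\end{split}
\end{equation}
Using $qT=\la''t$, the first of Eqs.~(\ref{J}) becomes
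\begin{equation}\label{tail}
\begin{split}
  \frac{J_+}{2|f'(a)|}=\;&\la'(f(a)+g_\infty)\,[\tau_+(a)-t]\\
  &-\int_b^\infty\la''g'(y)\,[t(a,y)-t]\upd y,
\end{split}
\end{equation}
with $t=t(a,b)$, and likewise for $J_-$.

Suppose first that the data equal their background values for
$|x|\ge L$, and that $J_\pm>0$ for $-L\le a\le b\le L$. The second
condition can be checked from (\ref{J}). It means that no breaking
occurs where the two counter-propagating waves overlap. For $b\ge L$
we have $J_-=\mu_\infty>0$, and the integral in (\ref{tail}) vanishes.
Thus $J_+$ reaches zero at $t=\tau_+(a)$ if $f'(a)<0$, and by
(\ref{lax}) it stays positive otherwise. The region $a\le-L$ is
treated in the same way. We obtain, exactly,
\begin{equation}\label{twb}
  \twb=\min\left\{\inf_a\tau_+(a),\;\inf_b\tau_-(b)\right\}.
\end{equation}
The position of the breaking point follows from (\ref{xsol}).

Consider next a nontrivial pulse (\ref{pulse}) with small $\eps$.
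Before breaking, the integral in (\ref{lax}) equals
$\la'_\infty t\,[1+O(\eps)]$. Hence $\twb$ is of exact order $1/\eps$,
and at such times $J_+$ can approach zero only if $a$ lies in a fixed
bounded set. Values of $\tau_+$ of order $1/\eps$ or less also require
bounded $a$, because the integral in (\ref{tau}) is $O(\eps+\eps|a|)$
while $1/|f'(a)|\ge C{\rm e}^{|a|}/\eps$. By (\ref{Tsol}), $t$ is
comparable to $b-a$. For bounded $a$ and $t$ of order $1/\eps$ we thus
have $b\ge C/\eps$, and the integral in (\ref{tail}) is
$O({\rm e}^{-C/\eps})$. The same holds for $J_-$. Since $J_\pm>0$
before $\twb$ and one of them vanishes at $\twb$, formula (\ref{twb})
is valid up to an exponentially small term.

If $T$ is known within $\delta T$, the error on $\tau_+$ obeys
\begin{equation}\label{dtau}
  |\delta\tau_+(a)|\le\frac{\int_a^\infty
  |q\,g'(y)\,\delta T(a,y)|\upd y}{\la'(f(a)+g_\infty)},
\end{equation}
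and similarly for $\tau_-$. With (\ref{final}) or (\ref{final0}) we
have $\delta T=O(\eps^{10})$ uniformly, while $\int|g'|\upd y=O(\eps)$.
The breaking time computed from (\ref{twb}) thus has an absolute error
$O(\eps^{11})$, that is, a relative error $O(\eps^{12})$.

This also allows us to assess the closed formula of Ref.~\cite{IKP20}.
For a fluid initially at rest, let $\overline r=2f(a)$. Dropping the
integral in (\ref{tau}) and using (\ref{qc}), we get for bounded $a$
\begin{equation}\label{simple}
  \tau_+=\frac{1}{[1+c'(\overline r)]\,|f'(a)|}\;
  \frac{\la'(\overline r)}{\la'\!\left(\frac{\overline r+r_\infty}{2}
  \right)}+O(\eps).
\end{equation}
The estimate $t^*$ of Ref.~\cite{IKP20} is the first factor, taken at
the point $x^*$ where $\overline\rho$ falls most steeply. Consider an
even pulse for which $x^*$ is unique. The minimum of (\ref{simple})
then differs from its value at $x^*$ by a relative amount $o(\eps)$,
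so that
\begin{equation}\label{shift}
  \frac{\twb}{t^*}=1+\frac{\la''_\infty}{2\la'_\infty}
  \left[\overline r(x^*)-r_\infty\right]+o(\eps).
\end{equation}
The correction vanishes when the steepest point lies at the foot of
the bump. For a Gaussian bump in a medium with $q>0$, however, $t^*$
underestimates $\twb$ by a time which stays finite as $\eps\to0$.

\section{Conclusion}

We have shown that the Riemann function of a general medium is
enclosed between two Legendre functions, whose degrees are fixed by
the extreme values of the single function $\ka(r)$. The resulting
solution applies to asymmetric profiles and to nonzero initial
velocities, and it is exact for all polytropic gases. Compared with
Refs.~\cite{IKP20,Iva20}, the error of the Riemann function is reduced
from second to tenth order in the amplitude. For the large pulses
studied in those works, the guaranteed error is more than three orders
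of magnitude below the largest error of the earlier approximation.

The two-sided bounds (\ref{main}) require $q\ne0$ and $S\ge-1$. Where
these conditions fail, we have at finite amplitude only the weaker
estimate (\ref{error0}). The proof of (\ref{main}) does not use the
special form of $w$ in (\ref{phi}). It holds for any equation
$\phi_{\xi\eta}=w\phi$ with $w$ of constant sign and
$\ka=(\ln|w|)_{\xi\eta}/w$, and could therefore also serve for linear
waves in inhomogeneous media. The dynamics after $\twb$ lies outside
the present approach, which supplies data of known accuracy for the
study of the dispersive shock that then forms.

\end{document}
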